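\documentclass[11pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\pl}{\partial}
\newcommand{\bs}{\backslash}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\otr}{\operatorname{Tr}}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\sym}{\operatorname{Sym}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\abs}{\mathrm{abs}}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathbb H}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{theostar}{Theorem}
\numberwithin{equation}{section}

\title{Analytic torsion of cusped hyperbolic three--manifolds without Eisenstein series}
\author{Claude}
\date{Autonomous unpublished manuscript}

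\begin{document}

\begin{abstract}
We give a short proof of Raimbault's theorem that the regularised analytic torsion of cusped hyperbolic three--manifolds, with strongly acyclic coefficients, approximates the $L^2$-torsion under Benjamini--Schramm convergence. It uses no description of the continuous spectrum, and it removes his hypotheses on intertwining operators and on the shapes of the cusps.

The same hypotheses are removed from his comparison with the Reidemeister torsion of the truncated manifolds.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Torsion of compact manifolds}

Let $(\rho,V)$ be a finite-dimensional representation of $G=\SL_2(\CC)$. It defines a flat bundle, with a Hermitian metric, on every manifold $M=\Gamma\bs\HH^3$ with $\Gamma\subset G$. One calls $V$ \emph{strongly acyclic} if there is a $\lambda>0$ such that the Hodge Laplacians with coefficients in $V$ satisfy
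\begin{equation}\label{gap}
\Delta^p[M]\ge\lambda
\end{equation}
for all $p$ and all $M$ of finite volume. The examples are $\sym^{n_1}\CC^2\otimes\sym^{n_2}\overline{\CC^2}$ with $n_1\ne n_2$, see \cite[Lemma 4.1]{BV}.

For such coefficients N.~Bergeron and A.~Venkatesh \cite{BV} proved that, along compact covers whose injectivity radius tends to infinity, the logarithm of the analytic torsion divided by the volume tends to the $L^2$-torsion $t^{(2)}(V)$. They computed this constant and deduced exponential growth of torsion in homology. The condition on the injectivity radius was weakened in \cite{7S} to \emph{Benjamini--Schramm convergence} (BS-convergence) to $\HH^3$, which means that
\[
\vol\{x\in M_n:\ \inj_x M_n\le R\}=o(\vol M_n)\qquad\text{for every }R>0.
\]

\subsection{Approximation for manifolds with cusps}

When $M$ has cusps its heat operators are not of trace class. A regularised trace $\otr_R$, and from it a torsion $T_R(M;V)$, can be defined once a height function is chosen in each of the $h$ cusps; the definitions are recalled in \ref{sec:truncated} and \ref{sec:def}. The choice is recorded by the length $\alpha_j$ of the shortest translation of the $j$th cusp on the horosphere of height one. We prove the following.

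\begin{theostar}\label{main}
Let $V$ be strongly acyclic and let $\Gamma_n\subset G$ be torsion-free lattices with no element of trace $-2$. Suppose that the manifolds $M_n=\Gamma_n\bs\HH^3$ BS-converge to $\HH^3$, that their systoles are bounded away from $0$, and that their height functions satisfy
\begin{equation}\label{heights}
\sum_{j=1}^{h_n}|\log\alpha_{n,j}|=o(\vol M_n).
\end{equation}
Then
\[
\lim_{n\to\infty}\frac{\log T_R(M_n;V)}{\vol M_n}=t^{(2)}(V).
\]
\end{theostar}

This contains the main theorem of J.~Raimbault's paper \cite[Theorems 1 and 5.1]{Ra}, which has two further hypotheses. One is a bound on the logarithmic derivatives of the intertwining operators near the origin. The other is that the cusps are uniform, or at least that $\sum_j s_{n,j}^2=o(\vol M_n)$, where $s_{n,j}\ge1$ is the ratio of the successive minima of the lattice of the $j$th cusp. (He states the normalisation also in terms of the injectivity radii $\alpha_{n,j}/2$ of the tori at height one. This is equivalent to \eqref{heights}, because $h_n=o(\vol M_n)$.)

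\subsection{Comparison with Reidemeister torsion}

For $Y\ge2$ let $M^Y$ be the compact manifold obtained by cutting the $j$th cusp at height $Y\alpha_j$, that is, along the torus of systole $1/Y$. Let $T_\abs$ and $\tau_\abs$ denote analytic and Reidemeister torsion with absolute boundary conditions.

\begin{theostar}\label{second}
Let $V$ and $M_n$ be as in Theorem \ref{main}, and let $Y_n\ge2$ satisfy $h_n\log Y_n=o(\vol M_n)$. Then both $\log T_\abs(M_n^{Y_n};V)$ and $\log\tau_\abs(M_n^{Y_n};V)$ are equal to $\log T_R(M_n;V)+o(\vol M_n)$.
\end{theostar}

One may always take $Y_n=2$. The second main result of \cite[Theorems 6.1 and 6.2]{Ra} is the case $Y_n=(\vol M_n/\sum_j s_{n,j}^2)^{1/10}$, under stronger hypotheses. This choice is allowed here, since it tends to infinity under those hypotheses and is at most $(\vol M_n/h_n)^{1/10}$.

\subsection{Outline of the proofs}

\subsubsection{Regularised torsion}

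The main point is to bound the regularised heat trace for large $t$, uniformly in $M$. For compact $M$ the gap gives at once $\otr e^{-t\Delta}\le e^{-\lambda(t-1)}\otr e^{-\Delta}$. Regularisation destroys the positivity behind this inequality, and earlier proofs replace it with a study of the continuous spectrum.

However, the inequality holds at each point of the diagonal, and therefore for the integral of the heat kernel over $M^Y$. This integral differs from the regularised trace by a multiple of $\log Y$ and an error $O(e^{Ct}\vol(M)/Y)$. We let \emph{the truncation height depend on time}. With $Y=e^{(C+\lambda)t}$ the error is exponentially small, and the logarithm costs only a factor $t$. The other ingredients are two counting lemmas and dominated convergence. The proof of Theorem \ref{main} is complete at the end of Section \ref{sec:torsion}.

\subsubsection{Truncated manifolds}

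For Theorem \ref{second} we work at the fixed height $Y=2$, where the local geometry is bounded. We count the small eigenvalues instead of excluding them, which needs only a cut-off and Fourier series on the boundary tori. The height is changed afterwards on the combinatorial side, where this is easy.

\subsection{Remarks}

\subsubsection{Related results}

The closest earlier work after \cite{Ra} is that of W.~M\"uller and J.~Pfaff \cite{MP2}. They removed the hypothesis on intertwining operators for cusp-uniform covers of a fixed orbifold, in all odd dimensions. They obtain a large-time estimate of the same kind as Proposition \ref{large} from a factorisation of the determinant of the scattering matrix. The approximation theorems for congruence subgroups of J.~Matz and M\"uller \cite{MM} and of T.~Berland \cite{Be} also rest on estimates for intertwining operators. Exact Cheeger--M\"uller formulas for manifolds with cusps are proved in \cite{Pf} and \cite{MR}. None of these results is used below.

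\subsubsection{Sources of the arguments}

The separation of small and large times is that of \cite{BV}. The change of variables in the unipotent term is classical, and we follow its treatment by lattice-point counting in \cite{Ra}, with a sharper count. Truncation parameters that grow with the support of the test function are familiar from the work of J.~Arthur \cite{Ar}; we have not seen them combined with pointwise positivity in the way described above. In Section \ref{sec:CM} the comparison of heat kernels uses the method of \cite{CGT}, as W.~L\"uck and T.~Schick did for truncated manifolds in \cite{LS}. The patching of primitives is in the spirit of J.~McGowan's Mayer--Vietoris argument \cite{McG}.

\section{Cusps and counting}\label{sec:geom}

Throughout, $\Gamma\subset G$ is a torsion-free lattice with no element of trace $-2$, and $M=\Gamma\bs\HH^3$ has systole at least $\delta$, where we may assume $\delta\le1/4$. The positive constants $C,c$, and those implied by $\ll$ and $O(\cdot)$, depend only on $V$ and $\delta$. They may change from line to line.

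\subsection{Standard heights}

We use coordinates $(z,y)\in\CC\times\,]0,+\infty[$ on $\HH^3$. The matrix $n_\eta=\left(\begin{smallmatrix}1&\eta\\0&1\end{smallmatrix}\right)$ moves $(z,y)$ by the distance $\ell(|\eta|/y)$, where $\ell(r)=2\operatorname{arsinh}(r/2)$. Note that $e^{\ell(r)}\ge1+r^2$.

After a conjugation, the stabiliser of the $j$th cusp is $\{n_\eta:\eta\in\Lambda_j\}$, where $1$ is a shortest nonzero vector of the lattice $\Lambda_j$. Its covolume $A_j$ is at least $\sqrt3/2$. We call the coordinate $y$ the \emph{standard height} and $\{y>1\}$ the \emph{standard horoball}. The chosen height function is then $\alpha_jy$, and $M^Y$ is defined by $y\le Y$ in every cusp.

The standard horoballs at distinct parabolic points are disjoint. Indeed, put the two points at $\infty$ and $0$, with shortest translations $n_1$ and $\left(\begin{smallmatrix}1&0\\w&1\end{smallmatrix}\right)$. The second horoball has Euclidean diameter $1/|w|$, and discreteness forces $|w|\ge1$ by Shimizu's lemma \cite[II.C.5]{Ma}. So $M$ contains disjoint cusps of volumes $A_j/2$, in which $\inj_xM\le1/2$. Hence
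\begin{equation}\label{cusps}
h\ll\sum_jA_j\le2\vol M,\qquad\text{and}\quad\sum_jA_{n,j}=o(\vol M_n)\ \text{ in a BS-convergent sequence.}
\end{equation}

\subsection{Orbits in hyperbolic space}

For $x\in\HH^3$ let $\Gamma_x$ be the stabiliser of the standard horoball containing $x$, or the trivial group if there is none.

\begin{lem}\label{orbits}
For every $x\in\HH^3$ we have $d(x,\gamma x)\ge\delta/2$ for all $\gamma\in\Gamma-\Gamma_x$, and
\[
\sum_{\gamma\in\Gamma-\Gamma_x}e^{-5d(x,\gamma x)}\ll1.
\]
\end{lem}

\begin{proof}
Let $x_0$ lie in no standard horoball. Parabolic elements move it by at least $\ell(1)>\delta$, and loxodromic ones by at least $\delta$. Comparing volumes, a ball of radius $r$ contains $O(e^{2r})$ points of $\Gamma x_0$, so that $\sum_{\gamma\in\Gamma} e^{-\frac52d(x_0,\gamma x_0)}\ll1$. This proves the lemma for such points.

Now let $x$ lie in a standard horoball $B$ and let $x_0$ be its projection to $\pl B$. If $\gamma\notin\Gamma_x$ then $B$ and $\gamma B$ are disjoint, so $d(x,\gamma x)\ge2d(x,x_0)$. The triangle inequality gives $d(x_0,\gamma x_0)\le2d(x,\gamma x)$, and the bounds at $x_0$ apply.
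\end{proof}

\subsection{Lattices in the plane}

Put $S_j(r)=A_j\sum_{\eta\in\Lambda_j,\ 0<|\eta|\le r}|\eta|^{-2}$.

\begin{lem}\label{plane}
For all $r>0$ we have $S_j(r)=2\pi\log r+\kappa_j-D_j(r)$, where $|\kappa_j|\ll A_j$ and $|D_j(r)|\ll A_j/r$.
\end{lem}

\begin{proof}
We drop the index. Let $\mathcal N(r)$ be the number of $\eta\in\Lambda$ with $0<|\eta|\le r$, and put $E(r)=A\mathcal N(r)-\pi r^2$. The lattice consists of horizontal rows, $A$ apart, with spacing $1$. At most $2r/A+1$ rows meet the disc of radius $r$, and in each the number of points in the disc is within $1$ of the length of the chord. The sum of these lengths, times $A$, is a Riemann sum for $\pi r^2$. Its error is at most $4rA$, because the chord length has total variation $4r$. Thus $|E(r)|\ll Ar$ for $r\ge1$, and partial summation gives
\[
S(r)=2\pi\log r+\pi+\frac{E(r)}{r^2}+2\int_1^rE(s)\frac{ds}{s^3}.
\]
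This proves the lemma for $r\ge1$, with $\kappa=\pi+2\int_1^\infty E(s)s^{-3}ds$. For $r<1$ we have $S(r)=0$ and $|2\pi\log r+\kappa|\ll A/r$.
\end{proof}

\section{Regularised traces}\label{sec:traces}

\subsection{Heat kernels}

A real representation can be complexified without changing any trace, so we take $V$ complex. The flat bundle $\HH^3\times V$ carries the usual $G$-invariant metric, given at the base point by an inner product for which $\mathfrak{su}(2)$ acts by skew-adjoint maps and $i\,\mathfrak{su}(2)$ by self-adjoint ones. Fix a degree $p$. Let $k_t(x',x)$ be the kernel of $e^{-t\Delta^p[\HH^3]}$, a map from the fibre at $x$ to the fibre at $x'$. For $g\in G$ put
\[
f_t(x,g)=\tr\bigl(g^{-1}\circ k_t(gx,x)\bigr),\qquad\text{so that}\quad f_t(ux,ugu^{-1})=f_t(x,g)\ \text{ for }u\in G.
\]

By Kuga's lemma, $\Delta^p[\HH^3]$ is a Bochner Laplacian plus a parallel endomorphism. The heat kernel of a Bochner Laplacian is bounded in norm by the scalar heat kernel \cite[Theorem 4.3]{DL}, which on $\HH^3$ equals $(4\pi t)^{-3/2}(d/\sinh d)e^{-t-d^2/4t}$ at distance $d$. Since $d^2/8t\ge5d-50t$, we obtain for all $t>0$
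\begin{equation}\label{gauss}
|f_t(x,g)|\ll t^{-3/2}e^{Ct}\,e^{-d^2/8t}\,e^{-5d},\qquad d=d(x,gx).
\end{equation}

Put $g_t(r)=f_t((0,1),n_r)$. By invariance $f_t((z,y),n_\eta)=g_t(|\eta|/y)$, the function $g_t$ is even, and $g_t(0)=\tr k_t(x,x)$ for every $x$. From \eqref{gauss} we get
\begin{equation}\label{gbounds}
\int_0^\infty|g_t(r)|\,dr\ll t^{-3/2}e^{Ct},\qquad\int_1^\infty r^2|g_t(r)|\,dr\ll e^{Ct-c/t}.
\end{equation}
We shall need the two functions
\[
a(t)=2\pi\int_0^\infty r\,g_t(r)\,dr,\qquad b(t)=2\pi\int_0^\infty r\log(r)\,g_t(r)\,dr,
\]
which do not depend on $M$.

\subsection{Truncation}\label{sec:truncated}

Let $F_t(x)=\sum_{\gamma\in\Gamma}f_t(x,\gamma)$ be the pointwise trace of the heat kernel of $M$. Following \cite{MP1}, the \emph{regularised trace} $\otr_Re^{-t\Delta^p[M]}$ is the constant term, as $Y\to\infty$, of the integral of $F_t$ over the region where the chosen height functions are at most $Y$. We now compute it.

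Let $R_t(x)=\sum_{\gamma\notin\Gamma_x}f_t(x,\gamma)$. Each $\gamma$ in this sum moves $x$ by at least $\max(\delta/2,2\inj_xM)$. So Lemma \ref{orbits} and \eqref{gauss} give
\begin{equation}\label{rest}
|R_t(x)|\ll e^{Ct-c(1+\inj_xM)^2/t}.
\end{equation}
The function $F_t-g_t(0)-R_t$ vanishes outside the standard cusps and equals $\sum_{\eta\in\Lambda_j-0}g_t(|\eta|/y)$ in the $j$th one. We integrate it over $1<y\le Y$, substitute $r=|\eta|/y$ and apply Lemma \ref{plane}:
\begin{equation}\label{unip}
\begin{split}
A_j\sum_{\eta\ne0}\int_1^Yg_t(|\eta|/y)\frac{dy}{y^3}&=\int_0^\infty r\,g_t(r)\bigl(S_j(rY)-S_j(r)\bigr)dr\\
&=a(t)\log Y+\int_0^\infty r\,g_t(r)D_j(r)\,dr+O\bigl(A_jt^{-3/2}e^{Ct}/Y\bigr).
\end{split}
\end{equation}
Define
\begin{equation}\label{theta}
\Theta(t)=\vol(M)g_t(0)+\int_MR_t+\sum_j\int_0^\infty r\,g_t(r)D_j(r)\,dr.
\end{equation}
Since $\vol(M-M^Y)\le\vol(M)/Y^2$, it follows from \eqref{cusps}, \eqref{rest} and \eqref{unip} that for some $C_0=C_0(V,\delta)>0$
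\begin{equation}\label{key}
\int_{M^Y}F_t=h\,a(t)\log Y+\Theta(t)+O\bigl(e^{C_0t}\vol(M)/Y\bigr)\qquad(t\ge1,\ Y\ge2).
\end{equation}
Using \eqref{unip} with $Y/\alpha_j$ in place of $Y$, we also find for all $t>0$
\begin{equation}\label{trR}
\otr_Re^{-t\Delta^p[M]}=\Theta(t)-a(t)\sum_j\log\alpha_j.
\end{equation}

This agrees with the definition in \cite{Ra}. Indeed, the parabolic elements in $\int_MR_t$ unfold to the regions $\Lambda_j\bs\{y\le1\}$, where the same substitution gives $\int_0^\infty rg_t(r)S_j(r)dr$. Hence \eqref{trR} equals
\[
\vol(M)g_t(0)+\int_M\sum_{\gamma\text{ loxodromic}}f_t(x,\gamma)\,dx+h\,b(t)+\frac{a(t)}{2\pi}\sum_j(\kappa_j-2\pi\log\alpha_j),
\]
which is the expression that defines $\otr_R$ there.

\subsection{Small times}

Error terms will be measured by
\[
W_M(t)=\int_Me^{Ct-c(1+\inj_xM)^2/t}\,dx,
\]
with $C$ large enough and $c$ small enough for the finitely many estimates in which it appears. We always have $W_M(t)\le e^{Ct-c/t}\vol M$. In a BS-convergent sequence, $W_{M_n}(t)=o(\vol M_n)$ for each fixed $t$.

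\begin{prop}\label{small}
For all $t>0$ we have
\[
\otr_Re^{-t\Delta^p[M]}=\vol(M)g_t(0)+h\,b(t)+a(t)\sum_j\Bigl(\frac{\kappa_j}{2\pi}-\log\alpha_j\Bigr)+O(W_M(t)).
\]
\end{prop}

\begin{proof}
Insert $D_j=2\pi\log r+\kappa_j-S_j$ in \eqref{theta} and \eqref{trR}. The integral of $R_t$ is $O(W_M(t))$ by \eqref{rest}. As $S_j(r)$ vanishes for $r<1$ and is $O(A_jr)$ for $r\ge1$, the terms in $S_j$ are $O(e^{Ct-c/t}\sum_jA_j)$ by \eqref{gbounds}. This is dominated by the contribution of the standard cusps to $W_M(t)$.
\end{proof}

\subsection{Large times}

\begin{prop}\label{large}
If $V$ is strongly acyclic then for all $t\ge1$ we have
\[
\bigl|\otr_Re^{-t\Delta^p[M]}\bigr|\ll te^{-\lambda t}\Bigl(\vol M+\sum_j|\log\alpha_j|\Bigr).
\]
\end{prop}

\begin{proof}
Let $K_t$ be the heat kernel of $M$ and $(e_i)$ an orthonormal basis of the fibre at $x$. The semigroup law gives
\[
F_t(x)=\sum_i\bigl\|e^{-(t-1)\Delta^p[M]/2}K_{1/2}(\cdot,x)e_i\bigr\|_{L^2}^2,
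\]
so that $0\le F_t\le e^{-\lambda(t-1)}F_1$ by \eqref{gap}. At time $1$ the formulas \eqref{theta} and \eqref{key} show that $\int_{M^Y}F_1\ll\vol(M)\log Y$. Therefore
\begin{equation}\label{positive}
0\le\int_{M^Y}F_t\le e^{-\lambda(t-1)}\int_{M^Y}F_1\ll e^{-\lambda t}\vol(M)\log Y.
\end{equation}
If $h>0$, divide the first two inequalities by $h\log Y$ and let $Y\to\infty$. By \eqref{key} this gives $0\le a(t)\le e^{-\lambda(t-1)}a(1)$. Now \eqref{key} and \eqref{positive} yield, whether or not $h>0$,
\[
|\Theta(t)|\ll\bigl(e^{-\lambda t}\log Y+e^{C_0t}/Y\bigr)\vol M\qquad\text{for every }Y\ge2.
\]
Take $Y=2e^{(C_0+\lambda)t}$ and use \eqref{trR}.
\end{proof}

\section{Analytic torsion and its limit}\label{sec:torsion}

\subsection{Definitions}\label{sec:def}

Call a function $\theta$ on $]0,+\infty[$ \emph{regular} if on $]0,1]$ it is a linear combination of powers of $t$ and of $t^{-1/2}\log t$, up to an error $O(t^\eps)$ for some $\eps>0$. Then $\Gamma(s)^{-1}\int_0^1\theta(t)t^{s-1}dt$ continues meromorphically from large $\operatorname{Re}s$ to a neighbourhood of $0$, and it is holomorphic at $0$. Its derivative $Z_0(\theta)$ at $0$ is linear in $\theta$, and equals $\int_0^1\theta\,dt/t$ when $\theta=O(t^\eps)$. If in addition $\theta$ decays like a power of $t$ at infinity we put
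\[
Z(\theta)=Z_0(\theta)+\int_1^\infty\theta(t)\frac{dt}t.
\]
The regularised torsion and the $L^2$-torsion are
\[
\log T_R(M;V)=\frac12\sum_{p=0}^3(-1)^pp\,Z\bigl(\otr_Re^{-t\Delta^p[M]}\bigr),\qquad t^{(2)}(V)=\frac12\sum_{p=0}^3(-1)^pp\,Z\bigl(g_t(0)\bigr),
\]
where $g_t$ is taken in degree $p$. The regularity needed here follows from Proposition \ref{small} and the next lemma.

\begin{lem}\label{regular}
The functions $g_t(0)$, $a(t)$ and $b(t)$ are regular.
\end{lem}

\begin{proof}
The local expansion of the heat kernel \cite[Theorem 2.30]{BGV} gives, for $r$ near $0$ and $t\le1$,
\[
g_t(r)=t^{-3/2}e^{-\ell(r)^2/4t}\bigl(u_0(r)+tu_1(r)\bigr)+O(t^{1/2}),
\]
where $u_0,u_1$ are smooth and, like $g_t$, even. This settles $g_t(0)$. By \eqref{gauss} the other values of $r$ contribute $O(e^{-c/t})$ to $a$ and $b$. Near $0$ use $\ell$ as the variable. We have $r\,dr=(\ell+O(\ell^3))d\ell$, $\log r=\log\ell+O(\ell^2)$ and $u_0(r)=u_0(0)+O(\ell^2)$. Rescaling $\ell$ by $\sqrt t$ shows that $a$ and $b$ both have the form $t^{-1/2}(c_1+c_2\log t)+O(t^{1/2}(1+|\log t|))$.
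\end{proof}

\subsection{Passing to the limit}

\begin{lem}\label{limit}
Let $M_n$ be BS-convergent to $\HH^3$ and let $\theta,v_1,\ldots,v_k$ be regular. Suppose that, uniformly in $n$,
\[
\theta_n(t)=\theta(t)+\sum_{i=1}^k\eps_{n,i}v_i(t)+O\Bigl(\frac{W_{M_n}(t)}{\vol M_n}\Bigr)\quad(t>0),\qquad\theta_n(t)=O(t^{-c})\quad(t\ge1),
\]
where $\eps_{n,i}\to0$. Then $Z(\theta_n)\to Z(\theta)$.
\end{lem}

\begin{proof}
The error term $e_n$ in the first formula tends to $0$ pointwise and is $O(e^{-c/t})$ on $]0,1]$. By dominated convergence,
\[
Z_0(\theta_n)-Z_0(\theta)=\sum_i\eps_{n,i}Z_0(v_i)+\int_0^1e_n(t)\frac{dt}t\longrightarrow0.
\]
Moreover $\theta_n\to\theta$ pointwise. Hence $\theta=O(t^{-c})$ on $[1,+\infty[$, and dominated convergence applies there too.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $\theta_n(t)=\otr_Re^{-t\Delta^p[M_n]}/\vol M_n$. By \eqref{cusps}, Lemma \ref{plane} and \eqref{heights}, the sums $h_n$, $\sum_j|\kappa_{n,j}|$ and $\sum_j|\log\alpha_{n,j}|$ are all $o(\vol M_n)$. So Propositions \ref{small} and \ref{large} are the two hypotheses of Lemma \ref{limit}, with $\theta=g_t(0)$, $v_1=a$ and $v_2=b$. Thus $Z(\theta_n)\to Z(g_t(0))$ in each degree, and the theorem follows on summing over $p$. \qed

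\section{The comparison with Reidemeister torsion}\label{sec:CM}

Write $m=\dim V$ and $N=M^{Y}$ for $Y=2$. Let $\Delta^p_\abs$ be the Laplacian with absolute boundary conditions. Its kernel is identified with $H^p(N;V)$. The torsion $T_\abs$ is defined like $T_R$, from the functions $\otr e^{-t\Delta_\abs^p}-\dim H^p$. The following two propositions are proved in \ref{sec:bdsmall} and \ref{sec:bdlarge}.

\begin{prop}\label{bdsmall}
There is a regular function $q$, independent of $M$, such that for all $t>0$
\[
\otr e^{-t\Delta_\abs^p[N]}=\vol(N)g_t(0)+\area(\pl N)q(t)+O(W_M(t)).
\]
\end{prop}

\begin{prop}\label{bdlarge}
We have $\dim H^p(N;V)\le2mh$, and for $t\ge1$
\[
0\le\otr e^{-t\Delta_\abs^p[N]}-\dim H^p(N;V)\ll t^{-1/(2m)}\vol M.
\]
\end{prop}

\subsection{Proof of Theorem \ref{second}}

The Reidemeister torsion $\tau_\abs$ is the ratio of two norms on the determinant line of the cohomology. One is combinatorial, and depends only on the flat bundle and its parallel volume form. The other comes from the $L^2$-norms of harmonic representatives. We normalise $\tau_\abs$ so that it equals the analytic torsion on closed manifolds.

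We use the Cheeger--M\"uller theorem of J.~Br\"uning and X.~Ma \cite[Theorem 0.1]{BM}. It applies to a flat Hermitian bundle on a compact manifold $X$ whose metric induces a flat metric on its determinant, as ours does. It states that $(\log T_\abs-\log\tau_\abs)/m$ is the sum of a universal multiple of $\chi(\pl X)$ and the integral over $\pl X$ of a universal expression in the curvature and the second fundamental form. The boundary of $M^Y$ consists of horospherical tori, so
\begin{equation}\label{BM}
|\log T_\abs(M^Y;V)-\log\tau_\abs(M^Y;V)|\ll\area(\pl M^Y)\le\sum_jA_j.
\end{equation}

By \eqref{cusps} and Proposition \ref{bdlarge}, the quantities $\vol(M_n-N_n)$, $\area(\pl N_n)$ and $\dim H^p(N_n;V)$ are $o(\vol M_n)$. The two propositions therefore allow us to apply Lemma \ref{limit}, with the auxiliary functions $g_t(0)$, $q$ and $1$. We get $\log T_\abs(N_n;V)/\vol M_n\to t^{(2)}(V)$. In view of Theorem \ref{main} and \eqref{BM}, it remains to show that
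\begin{equation}\label{move}
|\log\tau_\abs(M^Y;V)-\log\tau_\abs(N;V)|\ll h\log Y.
\end{equation}

In the $j$th cusp, write sections as $\rho(n_z)f(z,y)$, where $f$ is $V$-valued and $\Lambda_j$-periodic. For $z=x_1+ix_2$ we have $\rho(n_z)=\exp(x_1X_1+x_2X_2)$, where $X_1,X_2$ are commuting nilpotent matrices. In this trivialisation the flat differential is
\begin{equation}\label{triv}
f\longmapsto df+(X_1\,dx_1+X_2\,dx_2)\wedge f,
\end{equation}
and the norm of the section is $|\rho(\operatorname{diag}(y^{-1/2},y^{1/2}))f|$. So on $1\le y\le Y$ the Riemannian and fibre metrics are within a factor $Y^C$ of the constant ones.

Choose a diffeomorphism $\phi:[1,2]\to[1,Y]$, equal to the identity near $1$, with $1\le\phi'\le2Y$. The map $(z,y)\mapsto(z,\phi(y))$ preserves \eqref{triv}. It extends by the identity to a diffeomorphism $N\to M^Y$, covered by an isomorphism of flat bundles which preserves the volume form. It distorts $L^2$-norms of forms by a factor at most $Y^C$. The same is then true for cohomology classes, since the norm of a class is the least norm of a representative. As the cohomology has dimension $O(h)$, this proves \eqref{move}. \qed

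\subsection{Small times}\label{sec:bdsmall}

Put $r_0=\delta/2$. In the universal cover of $N$, nontrivial elements of $\Gamma$ move points by at least $\min(\delta,\ell(1/2))=\delta$, and the boundary horospheres are at least $2\log2$ apart. So the open ball $B(x,r_0)\subset N$, with its flat Hermitian bundle, is determined up to isomorphism by $\min(r_0,d(x,\pl N))$.

\begin{lem}\label{local}
Let each of $X,X'$ be either $\HH^3$ or a manifold $N$ as above. Suppose that $r\ge r_0$ and that the balls $B(x,r)\subset X$ and $B(x',r)\subset X'$ are isomorphic, together with their centres and bundles. Then the pointwise heat traces at $x$ and $x'$ differ by $O(e^{-cr^2/t})$, for all $t>0$.
\end{lem}

\begin{proof}
We have $e^{-t\Delta}=\int_\RR\varphi_t(s)\cos(s\sqrt\Delta)\,ds$ with $\varphi_t(s)=(4\pi t)^{-1/2}e^{-s^2/4t}$. Split the integral using $\chi(s/r)$, where $\chi$ is a fixed even cut-off, supported in $]-1,1[$ and equal to $1$ near $0$. Waves with absolute boundary conditions propagate at unit speed, so the part with $\chi(s/r)$ contributes equally at $x$ and $x'$. The other part is $\psi(\Delta)$, where for $u\ge0$ integration by parts gives
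\[
(1+u)^2|\psi(u)|\le\bigl\|(1-\pl_s^2)^2\bigl[(1-\chi(s/r))\varphi_t(s)\bigr]\bigr\|_{L^1(\RR)}\ll e^{-cr^2/t}.
\]
Let $B$ be the operator $(1+\Delta)^{-1}$ followed by evaluation at $x$. The kernel of $\psi(\Delta)$ at $(x,x)$ is $B(1+\Delta)^2\psi(\Delta)B^*$, so it suffices to know that $\|B\|\ll1$. This follows from the local elliptic estimate and the embedding $H^2\subset C^0$ in dimension three. The constant is uniform, because only two model domains are needed: an interior ball, and a ball centred on the boundary.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bdsmall}]
If $d(x,\pl N)\ge r_0$ we compare with $\HH^3$. The injectivity radius is $1$-Lipschitz and at most $1/2$ on $\pl N$, so we may take $r=\max(r_0,\inj_xM-1)\gg1+\inj_xM$ in Lemma \ref{local}.

For the other points, fix once and for all one manifold $N_0$ of our class with nonempty boundary (if there is none, there are no other points). Fix also a geodesic normal to $\pl N_0$, and let $w_t(s)$ be the pointwise heat trace of $N_0$ at distance $s$ along it. A point $x\in N$ with $d(x,\pl N)=s<r_0$ has $\inj_xM\le1$, and its heat trace is $w_t(s)+O(e^{-c/t})$. These points form a surface of area $e^{2s}\area(\pl N)$. Integrating over $N$ gives the stated formula, with
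\[
q(t)=\int_0^{r_0}\bigl(w_t(s)-g_t(0)\bigr)e^{2s}ds.
\]
The heat trace of the compact manifold $N_0$ has an asymptotic expansion in powers of $t^{1/2}$ \cite[Theorem 1.11.4]{Gi}. The formula for $N=N_0$ then shows that $q$ is regular.
\end{proof}

\subsection{Large times}\label{sec:bdlarge}

Let $\omega$ be a smooth closed $p$-form on $N$. Let $T$ be the disjoint union of the tori $\CC/\Lambda_j$. On the collar $T\times\,]1,2]$, in the trivialisation \eqref{triv}, write $\omega=\omega_y+dy\wedge\sigma_y$, where $\omega_y,\sigma_y$ are forms on $T$. Put
\[
\bar\omega=\int_1^2\omega_s\,ds,\qquad\beta_y=\int_1^2\!\!\int_s^y\sigma_u\,du\,ds.
\]
As $\omega$ is closed we have $d_T\omega_y=0$ and $\pl_y\omega_y=d_T\sigma_y$. Hence on the collar
\begin{equation}\label{homotopy}
\omega=\bar\omega+d\beta,\qquad\|\bar\omega\|+\|\beta\|\ll\|\omega\|.
\end{equation}
Expand $\bar\omega$ on the $j$th torus in the characters $e^{i\xi\cdot z}$, where $\xi\in\RR^2$ satisfies $\xi\cdot\Lambda_j\subset2\pi\ZZ$. The coefficients $\bar\omega_{j,\xi}$ lie in $\wedge^p\RR^2\otimes V$, which has dimension at most $2m$. On them $d_T$ acts as $d_\xi=\sum_k(i\xi_k+X_k)\,dx_k\wedge$.

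\begin{lem}\label{primitive}
Let $0<\eps\le1$. Suppose that for every $j$ the coefficient $\bar\omega_{j,0}$ lies in the image of $d_0$, and that $\bar\omega_{j,\xi}=0$ for $0<|\xi|\le\eps$. Then $\omega=d\psi$ on $N$, with $\|\psi\|\ll\eps^{-m}\|\omega\|$.
\end{lem}

\begin{proof}
For $|\xi|>\eps$ let $\iota$ be contraction with the unit vector $u=\xi/|\xi|$. Then
\[
d_\xi\iota+\iota d_\xi=L_\xi,\qquad L_\xi=i|\xi|+u_1X_1+u_2X_2.
\]
The operator $L_\xi$ commutes with $d_\xi$, and $\|L_\xi^{-1}\|\ll\eps^{-m}$ since $u_1X_1+u_2X_2$ is nilpotent. So $L_\xi^{-1}\iota\bar\omega_{j,\xi}$ is a primitive of $\bar\omega_{j,\xi}$. The map $d_0$ is a fixed matrix, so $\bar\omega_{j,0}$ has a primitive of comparable norm. With \eqref{homotopy} we obtain $\omega=d\beta'$ on the collar, where $\beta'$ is smooth and $\|\beta'\|\ll\eps^{-m}\|\omega\|$.

Let $\chi(y)$ be a fixed cut-off equal to $0$ near $1$ and to $1$ near $2$. The form
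\[
\omega'=\omega-d(\chi\beta')=(1-\chi)\omega-d\chi\wedge\beta'
\]
is closed and vanishes near $\pl N$, so it extends by zero to $M$. There, by \eqref{gap}, the smooth form $\psi'=d^*\Delta^{-1}\omega'$ satisfies $d\psi'=\omega'$ and $\|\psi'\|\le\lambda^{-1/2}\|\omega'\|$. Take $\psi=\chi\beta'+\psi'|_N$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bdlarge}]
If $\omega$ is harmonic and all $\bar\omega_{j,0}$ vanish, the lemma applies for small $\eps$. Then $\omega$ is exact, and hence zero. This gives $\dim H^p(N;V)\le2mh$.

Next let $\omega$ be in the span $\mathcal E$ of the exact eigenforms of degree $p$ with eigenvalue at most $\mu=c_0\eps^{2m}$. Each $\omega_y$ is exact on $T$, so the condition on $\bar\omega_{j,0}$ holds. If also $\bar\omega_{j,\xi}=0$ for $0<|\xi|\le\eps$, the lemma and the boundary condition give
\[
\|\omega\|^2=\langle\psi,d^*\omega\rangle\le\mu^{1/2}\|\psi\|\,\|\omega\|\ll c_0^{1/2}\|\omega\|^2.
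\]
For a small enough $c_0=c_0(V)$ this forces $\omega=0$. So $\dim\mathcal E$ is at most $2m$ times the number of pairs $(j,\xi)$ with $0<|\xi|\le\eps$. Since $1\in\Lambda_j$ and $\eps\le1$, such a $\xi$ has $\xi_1=0$ and $\xi_2\in(2\pi/A_j)\ZZ$. There are thus at most $\sum_j\eps A_j/\pi\le\eps\vol M$ pairs.

The positive spectrum in degree $p$ is the union of the spectra on exact forms of degrees $p$ and $p+1$. It follows that for $\mu\le c_0$ there are $O(\mu^{1/(2m)}\vol M)$ eigenvalues in $]0,\mu]$. By partial summation the eigenvalues in $]0,c_0]$ contribute $O(t^{-1/(2m)}\vol M)$ to the heat trace. The larger ones contribute at most $e^{-c_0(t-1)}\otr e^{-\Delta_\abs^p[N]}$, which is $O(e^{-c_0t}\vol M)$ by Proposition \ref{bdsmall}.
\end{proof}

\end{document}
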